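# A short proof of the sharp dimension bound for evasive subspaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gruica, Ravagnani, Sheekey and Zullo determined the largest possible dimension of a subspace that meets every element of a spread in dimension at most $h$. They obtain an extremal spread by induction, following Blokhuis and Lavrauw. We give an extremal spread and subspace by explicit formulas, and verify them by counting the roots of $cx^q+x-b$. We also give a short proof of their density threshold and of their existence theorem, and strengthen both.

## 1. Known results and what is new

Let $X$ be a finite-dimensional vector space over $\mathbb F_q$. Subspaces and dimensions are over $\mathbb F_q$. A *partial $m$-spread* is a nonempty set $\mathcal A$ of $m$-dimensional subspaces of $X$, any two of which meet in $\{0\}$. It is an *$m$-spread* if it covers $X$.

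A partial spread is *Desarguesian* if, under some identification of $X$ with $\mathbb F_{q^m}^n$, its elements are $\mathbb F_{q^m}$-lines through the origin. A subspace $U$ is *$(\mathcal A,h)$-evasive* if
$$\dim(U\cap S)\le h\qquad\text{for all }S\in\mathcal A.$$
For $h=1$ it is called *scattered*.

Our main subject is the following theorem. It combines Theorem 3.1, Proposition 3.2 and Theorem 3.5 of [GRSZ].

**Theorem 1** (Gruica, Ravagnani, Sheekey, Zullo). *Let $\dim X=mn$, where $n\ge2$, and let $1\le h\le m$.*

**(a)** *If $\mathcal A$ is a partial $m$-spread and $U$ is $(\mathcal A,h)$-evasive, then $\dim U\le m(n-1)+h$. If $h<m$, equality forces $|\mathcal A|\le q^{m(n-1)}$. In particular, if $h<m$ and $\mathcal A$ is a spread, then*
$$\dim U\le m(n-1)+h-1.$$

**(b)** *Some partial Desarguesian $m$-spread $\mathcal A$ of size $q^{m(n-1)}$ has an $(\mathcal A,h)$-evasive subspace of dimension $m(n-1)+h$.*

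**(c)** *Some $m$-spread $\mathcal A$ has an $(\mathcal A,h)$-evasive subspace of dimension $m(n-1)+h-1$.*

The condition $h<m$ in (a) is used in the proof in [GRSZ], although it is omitted from the statement there. It is necessary, because $X$ itself is $(\mathcal A,m)$-evasive.

**Previous proofs.** Parts (a) and (b) are easy, and the substance of the theorem is (c). Blokhuis and Lavrauw proved the statements about spreads for $h=1$ [BL, Theorems 3.1 and 3.2]; see also [L, §3].

The proof of (c) in [GRSZ] follows their approach and is an induction on $n$. It starts from a known scattered subspace for $n=2$, enlarged so as to meet one spread element in dimension exactly $h-1$. The inductive step uses the normality of a Desarguesian spread to control the elements outside a subspace of codimension $m$. It then replaces the elements inside that subspace by a suitably transported copy of the previous spread.

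One can also deduce (c) from the case $h=1$ by adjoining $h-1$ vectors, but this still requires the construction of [BL]. I know of no earlier proof that avoids the induction.

**What is new.** Section 2 proves (c) directly, with one explicit spread that works for every $h$. The proof uses no induction, no normality, no replacement step and no earlier result on scattered subspaces.

Section 3, which is independent of Section 2, treats the other principal results of [GRSZ] on general partial spreads. We prove them in the following stronger form.

**Theorem 2.** *Let $\mathcal A$ be a partial $m$-spread in a space $X$ of dimension $N$, and let $0\le h<m$ and $0\le k\le N$. Let $\delta$ be the proportion of $k$-dimensional subspaces of $X$ that are $(\mathcal A,h)$-evasive. Put*
$$\gamma=(h+1)(N-k-m+h+1),\qquad \lambda=|\mathcal A|\,q^{-\gamma}.$$

**(a)** *We have $\;1-4\lambda\le\delta\le 4/\lambda$.*

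**(b)** *If $\;k\le \dfrac{h(N-m)}{h+1}+h$, then $\delta>0$.*

Part (a) implies the threshold theorem [GRSZ, Theorem 5.4]. That theorem says that, for fixed $N,m,k,h$ and $q\to\infty$, we have $\delta\to1$ if $|\mathcal A|=o(q^\gamma)$, and $\delta\to0$ if $q^\gamma=o(|\mathcal A|)$. Its original proof uses the bipartite graph bounds of [GR], two Möbius inversions, and the asymptotics of the resulting double and quadruple alternating sums. Our proof needs none of these, and the bounds are uniform in all parameters.

Part (b) is [GRSZ, Proposition 4.15] without its hypothesis $q^{h+1}\ge64$. For spreads and $h=1$, it was already known for all $q$, even with the bound rounded up [BL, Theorem 2.1].

## 2. Proof of Theorem 1

Put $F=\mathbb F_{q^m}$ and identify $X$ with $F^n$.

**Proof of (c).** For $1\le i\le n$ and $a=(a_{i+1},\dots,a_n)\in F^{n-i}$, let
$$S_{i,a}=\{(\underbrace{0,\dots,0}_{i-1},\;x,\;a_{i+1}x^q,\;\dots,\;a_nx^q):x\in F\}.$$
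Since $x\mapsto x^q$ is $\mathbb F_q$-linear, this is a subspace of dimension $m$. A nonzero vector $v$ lies in exactly one $S_{i,a}$: the index $i$ is the position of its first nonzero coordinate, and $a_j=v_j/v_i^q$ for $j>i$. So the $S_{i,a}$ form an $m$-spread.

Choose a subspace $H\le F$ of dimension $h-1$, and let
$$U=\{v\in F^n: v_1+\dots+v_n\in H\}.$$
The coordinate sum maps $F^n$ onto $F$, so $\dim U=m(n-1)+h-1$.

The vector of $S_{i,a}$ with parameter $x$ lies in $U$ exactly when
$$x+cx^q\in H,\qquad\text{where } c=\sum_{j>i}a_j .$$
For each of the $q^{h-1}$ elements $b\in H$, the polynomial $cx^q+x-b$ is nonzero and has degree at most $q$, so it has at most $q$ roots. Hence $|U\cap S_{i,a}|\le q^h$, as required. ∎

For completeness we include the short proofs of (a) and (b), which are essentially those of [GRSZ]. A related count appears in [BCMT, Theorem 4.3].

**Proof of (a).** Suppose that $\dim U\ge m(n-1)+h$. For every $S\in\mathcal A$,
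$$h\ge\dim(U\cap S)\ge\dim U+m-mn\ge h.$$
So $\dim U=m(n-1)+h$ and $\dim(U\cap S)=h$. The sets $S\setminus U$ are disjoint subsets of $X\setminus U$, which gives
$$|\mathcal A|\,(q^m-q^h)\le q^{m(n-1)}(q^m-q^h).$$
If $h<m$, it follows that $|\mathcal A|\le q^{m(n-1)}$. This excludes a spread, which has $(q^{mn}-1)/(q^m-1)>q^{m(n-1)}$ elements. ∎

**Proof of (b).** Take the $q^{m(n-1)}$ lines $\{(x,a_2x,\dots,a_nx):x\in F\}$, where $a_2,\dots,a_n\in F$. If $H'\le F$ has dimension $h$, then $H'\times F^{n-1}$ has dimension $m(n-1)+h$ and meets each of these lines in dimension $h$. ∎

This completes the proof of Theorem 1.

**Where the construction comes from.** With $x$ in place of $x^q$, the $S_{i,a}$ would form the Desarguesian spread. The coordinate sum would then restrict to $x\mapsto(1+c)x$, which vanishes identically when $c=-1$. The Frobenius twist prevents this cancellation.

The ingredients are classical. Sorting spread elements by their first nonzero coordinate is standard; see for example [RS, §3]. Twisting by field automorphisms goes back to André [A], and higher-dimensional André spreads appear in the work of Johnson [J]. For $n=2$ and $h=1$, a change of coordinates turns our example into the well-known scattered subspace $\{(x,x^q):x\in F\}$. I do not claim that the spread is a new object. The contribution is the observation that this twist, paired with the coordinate sum, settles all $n$ and $h$ at once.

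## 3. Proof of Theorem 2

Like the original proof, this is a first and second moment argument. The simplification is to sample a random linear map instead of a random subspace. Its restrictions to the elements of a partial spread are pairwise independent, as in linear hashing, so there are no correlations to compute.

Working with linear maps is a familiar idea from the critical problem of Crapo and Rota [CR]. First moment arguments with random matrices were recently applied to $h$-scattered subspaces in [GN].

We use the elementary estimate
$$\prod_{i\ge1}(1-q^{-i})\ \ge\ \frac12\cdot\frac34\Bigl(1-\sum_{i\ge3}2^{-i}\Bigr)\ >\ \frac14. \tag{1}$$
Put $t=h+1$ and $r=N-k$, so that $\gamma=t(r-m+t)$. By (1), the number of $t$-dimensional subspaces of an $m$-dimensional space is
$$G=\prod_{i=1}^t\frac{q^{m-t+i}-1}{q^i-1}<4q^{t(m-t)}. \tag{2}$$

If $r\le m-t$, then every $k$-dimensional subspace meets every $S\in\mathcal A$ in dimension at least $m-r\ge t$. In this case $\delta=0$ and $\lambda\ge1$, so (a) holds. The hypothesis of (b) excludes this case, because it gives $k\le N-m+h$. From now on assume that $r>m-t$.

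Let $M:X\to\mathbb F_q^r$ be a uniformly random linear map. Its values on any fixed linearly independent set are independent and uniform. Call $S\in\mathcal A$ *bad* if $\dim(S\cap\ker M)\ge t$, and let $Z$ be the number of bad elements. Thus $\ker M$ is evasive exactly when $Z=0$.

**Step 1: one element.** The probability $p$ that $S$ is bad does not depend on $S$. We claim that
$$q^{-\gamma}\le p\le Gq^{-rt}<4q^{-\gamma}. \tag{3}$$
Each $t$-dimensional subspace of $S$ lies in $\ker M$ with probability $q^{-rt}$. The union bound and (2) give the upper bounds.

For the lower bound, fix a basis of $S$ and reveal the images of its first $m-t$ vectors. Choose an $(m-t)$-dimensional subspace $W\le\mathbb F_q^r$ containing these images. The other $t$ images all lie in $W$ with probability $(q^{m-t-r})^t=q^{-\gamma}$. When they do, $M|_S$ has rank at most $m-t$, so $S$ is bad.

**Step 2: all elements.** Distinct $S,S'\in\mathcal A$ meet trivially, so $M|_S$ and $M|_{S'}$ are independent. Hence $Z$ has mean $\mu=|\mathcal A|p$ and variance $\mu(1-p)\le\mu$. The inequalities of Markov and Chebyshev give
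$$1-\mu\le\Pr(Z=0)\le 1/\mu. \tag{4}$$

**Step 3: from maps to subspaces.** We always have $\dim\ker M\ge k$. Given $M$, choose a uniformly random $k$-dimensional subspace $U$ of $\ker M$. By symmetry under $\mathrm{GL}(X)$, the subspace $U$ is uniform among all $k$-dimensional subspaces of $X$. The same is true conditionally on $M$ being surjective.

If $Z=0$, then $U$ is evasive. If $M$ is surjective, then $U=\ker M$, so the converse also holds. By (1), $M$ is surjective with probability $\prod_{i=k+1}^N(1-q^{-i})>1/4$. Therefore
$$\delta/4\le\Pr(Z=0)\le\delta. \tag{5}$$

**Proof of (a).** By (4) and (5), we have $1-\mu\le\delta\le4/\mu$. By (3), we have $\lambda\le\mu<4\lambda$. Together these give (a). ∎

**Proof of (b).** Since $\delta\ge1-\mu$, it suffices to show that $\mu<1$. The hypothesis on $k$ is equivalent to $rt\ge N+h(m-t)$. Using $|\mathcal A|\le(q^N-1)/(q^m-1)$, the product in (2), and $q^{i+1}-1\ge q^i$, we get
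$$|\mathcal A|\,G\ \le\ \frac{q^N-1}{q-1}\prod_{i=1}^{h}\frac{q^{m-t+i}-1}{q^{i+1}-1}\ <\ q^{N+h(m-t)}\ \le\ q^{rt}.$$
By (3), $\mu\le|\mathcal A|\,Gq^{-rt}<1$. ∎

## References

The references are for credit and comparison. No proof above depends on them.

[A] J. André, *Über nicht-Desarguessche Ebenen mit transitiver Translationsgruppe*, Math. Z. 60 (1954), 156–186.

[BCMT] D. Bartoli, B. Csajbók, G. Marino and R. Trombetti, *Evasive subspaces*, J. Combin. Des. 29 (2021), 533–551.

[BL] A. Blokhuis and M. Lavrauw, *Scattered spaces with respect to a spread in PG(n,q)*, Geom. Dedicata 81 (2000), 231–243.

[CR] H. Crapo and G.-C. Rota, *On the Foundations of Combinatorial Theory: Combinatorial Geometries*, MIT Press, 1970.

[GN] A. Giannoni and A. Neri, *A probabilistic construction of maximum h-scattered subspaces*, arXiv:2610.32737.

[GR] A. Gruica and A. Ravagnani, *Common complements of linear subspaces and the sparseness of MRD codes*, SIAM J. Appl. Algebra Geom. 6 (2022), 79–110.

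[GRSZ] A. Gruica, A. Ravagnani, J. Sheekey and F. Zullo, *Generalised evasive subspaces*, arXiv:2207.01027.

[J] N. L. Johnson, *Constructions of subgeometry partitions*, Bull. Belg. Math. Soc. Simon Stevin 15 (2008), 437–453.

[L] M. Lavrauw, *Scattered spaces in Galois geometry*, arXiv:1512.05251.

[RS] S. Rottey and J. Sheekey, *A geometric characterisation of Desarguesian spreads*, arXiv:1504.01915.
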